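\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\PF{\operatorname{PF}}
\def\Frac{\operatorname{Frac}}
\def\FF{{\mathbb F}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\GG{{\mathcal G}}
\def\EE{{\mathcal E}}
\def\UU{{\mathcal U}}
\def\Gb{Gr\"obner basis}
\def\Gbs{Gr\"obner bases}

\title{Quadratic Gr\"obner bases for\\ intersection rings of flag bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grayson, Seceleanu, and Stillman found a monic Gr\"obner basis for the
intersection ring of a flag bundle of a vector bundle or of a symplectic
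bundle.  Its size can be exponential in the rank.  We give another
presentation, with at most $d$ generators when the fibers have dimension $d$,
whose ideal of relations has an explicit monic Gr\"obner basis of at most
$d(d+1)/2$ quadrics.  The push-forward of a class is again one coefficient of
its normal form.

We do the same for orthogonal bundles, and we obtain a Gr\"obner basis with
quadratic lead terms in $O(d)$ variables for the flag bundles of every
reductive group.  The only primes inverted are those that the push-forward rule
requires.
\end{abstract}

\noindent Mathematics Subject Classification: 14C17, 13P10, 14M15.

\noindent Keywords and Phrases: flag bundle, intersection ring, quadratic
Gr\"obner basis, push-forward map, torsion index.

\section*{Introduction}

Fix a monic polynomial $f$ of degree $n$ over a commutative ring $A$, and
positive integers $n_1,\dots,n_r$ with sum $n$.  Adjoining to $A$ the
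coefficients of monic polynomials $g_1,\dots,g_r$ of these degrees, subject to
\[ f=g_1\cdots g_r, \]
produces the factorization algebra $\PF_{n_1,\dots,n_r}(f)$.  Suppose $A$ is
the intersection ring $A(X)$ of a nonsingular variety and $f$ is the Chern
polynomial of a vector bundle.  A theorem of Grothendieck \cite{Gr} then
identifies this algebra with the intersection ring of the corresponding flag
bundle $\pi:\FF\to X$.

Grayson, Seceleanu, and Stillman \cite[Theorem 2.15]{GSS} found a monic \Gb{}
for the relations among the coefficients of the $g_i$, valid over every $A$.
They showed that $\pi_*$ extracts one coefficient of the normal form, and they
extended both results to symplectic bundles.  Their basis is large.  For two
factors, of degrees $m$ and $k$, the lead term ideal is
$\langle c_1,\dots,c_m\rangle^{k+1}$, so the basis has $\binom n{m-1}$ elements
of degree $k+1$.  In these variables no monomial ordering gives a lower degree,
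and none gives a basis with polynomially many terms
(Proposition~\ref{prop:lower}).

In this paper we reduce the degree to two, and the size to a polynomial in $n$,
by changing the generators.  Put $d=\sum_{i<j}n_in_j$, the dimension of the
fibers of $\pi$.  Theorem~\ref{thm:A} presents $\PF_{n_1,\dots,n_r}(f)$, over
every $A$, by $d$ generators and an explicit monic \Gb{} of at most $d(d+1)/2$
quadrics, each with at most $n^2+2$ terms.  Theorem~\ref{thm:iso} is the
counterpart for symplectic and orthogonal bundles.

Our main result, Theorem~\ref{thm:main}, removes the restriction on the Lie
type.  Let $E\to X$ be a principal bundle for a connected reductive group $G$,
let $P$ be a parabolic subgroup, and put $\FF=E/P$ and $d=\dim G/P$.  Once the
torsion index of $G$ is inverted, $A(\FF)$ has a presentation over $A(X)$ with a
monic \Gb{} whose lead terms are quadratic, and $\pi_*$ is the coefficient of the
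top standard monomial.  At most $d$ generators are needed if the coefficients
are rational or if $G$ has no factor of type $E$, and at most $17d/8$ otherwise.
The condition on the coefficients cannot be weakened
(Remark~\ref{rem:sharp}).  For exceptional groups we prove that such a basis
exists but give no closed formula for it.

Gr\"obner bases for Grassmannians in the usual characteristic classes were also
computed by Prvulovi\'c \cite{Pr} and, modulo $2$, by Petrovi\'c, Prvulovi\'c,
and Radovanovi\'c \cite{PPR}.  Closer to our method is the work of Szendr\H{o}i
\cite{Sz}, who degenerates cohomology rings of partial flag varieties to
Artinian quotients of Segre rings.  For complete flags, Braun and Olsen
\cite{BO} had found a \Gb{} for that quotient, in $2^n$ variables and with lead
terms of degree up to three, whose standard monomials are the descent monomials
of Garsia and Stanton \cite{GS}.  We use the Segre equations of a product of two
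projective spaces.  On a Grassmannian our generators are, up to sign, the
Schubert classes of hooks, and our standard monomials are the diagonal terms of
Giambelli's hook determinants \cite[I.3, Example 9]{Mac}.  A presentation of the
complex cohomology of $G/P$ with $\dim G/P$ generators is due to Akyildiz and
Carrell \cite{AC}.

\section{Quadratic presentations over arbitrary coefficient rings}

Rings are commutative and nonzero.  We use the terminology of \cite{GSS}.  A
polynomial is \emph{monic} for a monomial ordering if its lead coefficient is
$1$, and a finite subset $\GG$ of an ideal $I$ is a \emph{\Gb} if its lead terms
generate the ideal of lead terms of $I$.  Given a set $\GG$ of monic
polynomials, a monomial is \emph{standard} if no lead monomial of $\GG$ divides
it.

\begin{definition}
Let $R$ be an $A$-algebra that is finitely generated as an $A$-module.  A
\emph{quadratic presentation} of $R$ with $N$ variables consists of a surjection
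$A[z_1,\dots,z_N]\to R$, a monomial ordering, and a monic \Gb{} of the kernel
whose lead monomials are distinct and have the form $z_iz_j$.  If $R$ is graded,
the presentation is \emph{homogeneous} if each $z_i$ maps to a homogeneous
element of positive degree.
\end{definition}

Such a \Gb{} has at most $N(N+1)/2$ elements, and its standard monomials form an
$A$-basis of $R$.  As they are finite in number, each $z_i^2$ is a lead
monomial.  So the standard monomials are square-free.

\begin{lemma}\label{lem:crit}
Let $A[z]\to R$ be a surjection of $A$-algebras, let $\GG$ be a finite set of
monic polynomials in its kernel, and let $\Sigma$ be the set of standard
monomials.
\begin{enumerate}
\item $\Sigma$ spans $R$.  If it is linearly independent in $R$, then $\GG$ is a
\Gb{} of the kernel, and this remains true after any base change $A\to A'$.
\item $\Sigma$ is linearly independent if $A\subseteq R$ are domains and
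$|\Sigma|=[\Frac R:\Frac A]<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Reduction modulo $\GG$ shows that $\Sigma$ spans.  If an element of the kernel
had a standard lead monomial, reduction would preserve its lead term and produce
a dependence among the elements of $\Sigma$.  A basis of $R$ remains a basis of
$R\otimes_AA'$, so the same argument applies over $A'$.  In part 2, $R$ is
finite over $A$, so $\Sigma$ spans $R\otimes_A\Frac A=\Frac R$ and is a basis of
it.
\end{proof}

The next lemma is a case of \cite[Proposition 1.11]{GSS}.

\begin{lemma}\label{lem:tower}
Suppose $A'$ has a quadratic presentation over $A$ with variables $t$, and $R$
has one over $A'$ with variables $z$.  Then $R$ has one over $A$ with variables
$t,z$.  Its \Gb{} is the union of the two given ones, with the non-leading
coefficients of the second lifted to $A[t]$, and the lead monomials are
unchanged.
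\end{lemma}

\begin{proof}
Use the block ordering $[z]\gg[t]$.  The standard monomials are the products of
those of the two presentations, so they form an $A$-basis of $R$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $A=A_0\oplus A_+$ be a nonnegatively graded ring, and let $R$ be a graded
$A$-algebra with a finite homogeneous basis.  If $R/A_+R$ has a homogeneous
quadratic presentation over $A_0$, then $R$ has one over $A$ with the same
variables and the same lead monomials.
\end{lemma}

\begin{proof}
Lift the images of the variables to homogeneous elements of $R$.  The standard
monomials span $R$ by the graded Nakayama lemma.  Their number is the rank of
$R$, so they form a basis.  Expand each lead monomial in this basis:
$\mu=\sum a_\nu\nu$, with $a_\nu\in A$ of degree $\deg\mu-\deg\nu$.  The terms
with $\deg\nu=\deg\mu$ form the normal form of $\mu$ in $R/A_+R$, so they are
smaller than $\mu$ in the given ordering.  Compare monomials first by degree and
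then by the given ordering.  Then $\mu-\sum a_\nu\nu$ has lead term $\mu$, and
Lemma~\ref{lem:crit} applies.
\end{proof}

The last lemma of this section is needed only for groups of type $E$.

\begin{lemma}\label{lem:squares}
Let $R=\QQ[y_1,\dots,y_s]/I$ be a graded algebra of dimension $\rho<\infty$ and
top degree $\delta$, where $\deg y_i>0$.  Fix a monomial ordering and a \Gb{} of
$I$, and let $\sigma$ be the number of standard monomials other than $1$ that
are squares.  Then $R$ has a homogeneous quadratic presentation with at most
$2^s-1+\sigma$ variables.  Moreover,
\[ 4\sigma\le \rho-1+2\sum_{i=1}^s\Big\lfloor\frac{\delta}{2\deg y_i}\Big\rfloor .\]
\end{lemma}

\begin{proof}
Take a variable $u_\mu\mapsto\mu$ for each standard monomial $\mu\ne1$ that is
either square-free or a square, and put $u_1=1$.  Each standard monomial factors
uniquely as $\mu'\mu''$, with $\mu'$ square-free and $\mu''$ a square.  Call the
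resulting monomials $u_{\mu'}u_{\mu''}$ \emph{preferred}.  They map to a basis
of $R$.

Compare monomials in the $u$'s first by their images in $\QQ[y]$, then by the
degree of the product of their square-free indices, then by their number of
factors, and finally lexicographically.  This is a monomial ordering.  In any
monomial with image $\mu'\mu''$, the product of the square-free indices is
divisible by $\mu'$.  Hence $u_{\mu'}u_{\mu''}$ is the smallest monomial with its
image, and every monomial that is not preferred is equal in $R$ to a combination
of smaller preferred ones.  Let $\GG$ consist of these relations for the
non-preferred products of two variables.  A monomial that is standard for $\GG$
has at most one factor of each of the two kinds, and so it is preferred.  Now
apply Lemma~\ref{lem:crit}.

For the inequality, let $\nu^2$ run over the standard squares and $\omega$ over
the square-free divisors of $\nu$.  The monomials $\nu^2/\omega$ are standard
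and distinct.  If $\sigma_1$ of the squares involve exactly one variable, it
follows that $1+2\sigma_1+4(\sigma-\sigma_1)\le\rho$.  Finally,
$\sigma_1\le\sum_i\lfloor\delta/(2\deg y_i)\rfloor$.
\end{proof}

\section{Universal factorization}\label{sec:A}

Let $f=\sum_{s=0}^n b_sx^{n-s}\in A[x]$, with $b_0=1$.  We treat two factors
first.  Write $n=m+k$ with $m,k\ge1$, and put
\[ g=\sum_{j=0}^m c_jx^{m-j},\qquad q=\sum_{i=0}^k q_ix^{k-i},\qquad c_0=q_0=1. \]
Coefficients with indices outside these ranges are zero.  The algebra
$\PF_{m,k}(f)$ is the quotient of $A[c_1,\dots,c_m,q_1,\dots,q_k]$ by the
relations $\sum_{i+j=s}q_ic_j=b_s$.

\begin{definition}\label{def:M}
Introduce variables $z_{ij}$ of degree $i+j-1$, for $1\le i\le k$ and
$1\le j\le m$.  For $0\le i\le k$ and $0\le j\le m$ put
\[ M_{ij}=z_{i,j+1}-z_{i+1,j}\in A[z], \]
where a symbol $z_{uv}$ on the border stands for $b_{u+v-1}$ if $u=0$ or
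$v=m+1$, and for $0$ if $u=k+1$ or $v=0$.  Put $M_{ij}=0$ for all other pairs
$(i,j)$.  For $1\le i\le i'\le k$ and $1\le j\le j'\le m$ put
\[ Q_{ii'jj'}=(z_{ij'}-b_{i+j'-1})\,z_{i'j}
   +\sum_{s,t\ge0}M_{i-1-s,\,j-1-t}\,M_{i'+t,\,j'+s}. \]
A \emph{chain} is a monomial $z_{i_1j_1}\cdots z_{i_aj_a}$ with $a\ge0$,
$i_1<\dots<i_a$, and $j_1<\dots<j_a$.
\end{definition}

List the variables in any order of nondecreasing degree, and give $A[z]$ the
corresponding graded reverse lexicographic ordering.  Scalars have degree $0$.
Thus, of two monomials of equal degree, one is smaller if it contains a variable
of higher degree than every variable of the other.

\begin{proposition}\label{prop:two}
The homomorphism
\[ A[z]\to\PF_{m,k}(f),\qquad z_{ij}\mapsto\sum_{t\ge0}q_{i+t}\,c_{j-1-t}, \]
is surjective and sends $M_{ij}$ to $q_ic_j$.  The
$\binom{k+1}2\binom{m+1}2$ polynomials $Q_{ii'jj'}$ form a monic \Gb{} of its
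kernel, with lead terms $z_{ij'}z_{i'j}$.  The standard monomials are the
chains.
\end{proposition}

\begin{proof}
Because $f=gq$, the formula for the image of $z_{ij}$ is also correct on the
border.  Subtracting two instances of it gives $M_{ij}\mapsto q_ic_j$.  In
particular $M_{i0}\mapsto q_i$ and $M_{0j}\mapsto c_j$, so the map is
surjective.  The $2\times2$ minors of $M$ lie in the kernel.

Sums along an antidiagonal of $M$ telescope:
\[ z_{i'j}=\sum_{t\ge0}M_{i'+t,\,j-1-t},\qquad
   b_{i+j'-1}-z_{ij'}=\sum_{s\ge0}M_{i-1-s,\,j'+s}. \]
Therefore
\[ Q_{ii'jj'}=\sum_{s,t\ge0}\big(M_{i-1-s,\,j-1-t}\,M_{i'+t,\,j'+s}
   -M_{i-1-s,\,j'+s}\,M_{i'+t,\,j-1-t}\big) \]
is a sum of minors and lies in the kernel.

To find its lead term, return to the expression in Definition~\ref{def:M}.  Each
$M_{uv}$ is a scalar plus a combination of variables of degree $u+v$.  So every
monomial of $Q_{ii'jj'}$ has degree at most $i+i'+j+j'-2$, the degree of
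$z_{ij'}z_{i'j}$.  Any other term of that degree comes from the double sum and
contains a variable from the factor $M_{i'+t,j'+s}$.  This variable has degree
at least $i'+j'$, which exceeds the degrees of both $z_{ij'}$ and $z_{i'j}$.
Hence the lead term is $z_{ij'}z_{i'j}$.

These lead terms are exactly the products of two variables that are not chains.
So the standard monomials are the chains, and their number is
$\sum_a\binom ka\binom ma=\binom nm$.

By Lemma~\ref{lem:crit} it remains to prove that the chains are independent when
$A$ is the polynomial ring $\ZZ[b_1,\dots,b_n]$.  Then $\PF_{m,k}(f)=\ZZ[c,q]$.
Putting $g=\prod_{i\le m}(x+x_i)$ and $q=\prod_{i>m}(x+x_i)$ identifies the two
rings with the invariants of $S_n$ and of $S_m\times S_k$ in
$\ZZ[x_1,\dots,x_n]$.  The extension of fraction fields has degree $\binom nm$,
so part 2 of the lemma applies.
\end{proof}

Now let $n=n_1+\dots+n_r$, and put $k_\ell=n_{\ell+1}+\dots+n_r$.  For each
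$\ell<r$ form variables $z^{(\ell)}_{ij}$ and polynomials $Q^{(\ell)}_{ii'jj'}$
as in Definition~\ref{def:M}, with $(m,k)=(n_\ell,k_\ell)$.  When $\ell>1$, use
the variable $z^{(\ell-1)}_{s1}$ in place of $b_s$ for $s\ge1$.

\begin{theorem}\label{thm:A}
For every ring $A$, the algebra $\PF_{n_1,\dots,n_r}(f)$ has a quadratic
presentation with the $\sum_{i<j}n_in_j$ variables $z^{(\ell)}_{ij}$ and the
block ordering $[z^{(r-1)}]\gg\dots\gg[z^{(1)}]$, such that:
\begin{enumerate}
\item the \Gb{} consists of the $Q^{(\ell)}_{ii'jj'}$, which are quadrics with at
most $n^2+2$ terms each;
\item the lead term ideal is generated by the products
$z^{(\ell)}_{ij'}z^{(\ell)}_{i'j}$ with $i\le i'$ and $j\le j'$;
\item the products of one chain from each block form an $A$-basis.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $f_0=f$, and adjoin successively the factorizations
$f_{\ell-1}=g_\ell f_\ell$.  Proposition~\ref{prop:two} applies at each stage,
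and it sends $z^{(\ell)}_{s1}$ to the $s$-th coefficient of $f_\ell$.  Compose
the presentations by Lemma~\ref{lem:tower}.  The double sum in
Definition~\ref{def:M} has at most $\min(m,k)^2\le n^2/4$ nonzero summands, each
with at most four terms.
\end{proof}

The extra variables cannot be traded for a better monomial ordering.

\begin{proposition}\label{prop:lower}
Let $A=\QQ$, and let $I$ be the kernel of
$\QQ[c_1,\dots,c_m]\to\PF_{m,k}(x^n)$.  For any monomial ordering, every \Gb{}
of $I$ contains an element whose lead monomial has at least $k+1$ factors.  It
also contains an element with at least as many terms as there are partitions of
$k+1$ into parts of size at most $m$.
\end{proposition}

\begin{proof}
The ideal is homogeneous for $\deg c_j=j$.  Choose $i$ so that $c_i^{m!/i}$ is
smallest.  Comparing $m!$-th powers shows that $c_i^k$ is the smallest monomial
of degree $ik$.  By Pieri's rule it is nonzero in the intersection ring of the
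Grassmannian, so it is standard.  Some power of $c_i$ is a lead monomial of the
basis, and its exponent must exceed $k$.

The lowest nonzero component of $I$ is spanned by the coefficient of $t^{k+1}$
in $(1+c_1t+\dots+c_mt^m)^{-1}$, which involves every monomial of degree $k+1$.
Any generating set of $I$ has a member with a nonzero multiple of this
polynomial as a homogeneous component.
\end{proof}

For $m=k$, that number of partitions grows faster than every polynomial in $n$.

\section{Isotropic factorization}\label{sec:iso}

Keep the notation $f,g,q$, but allow $k=0$.  Put $g^*(x)=(-1)^mg(-x)$.

\begin{definition}
Let $R^C$ be the quotient of $A[c_1,\dots,c_m,q_1,\dots,q_k]$ by the relations
expressing
\[ f(x^2)=g(x)\,g^*(x)\,q(x^2). \]
Given $e\in A$ with $b_n=(-1)^ne^2$, put
\[ R^D=\begin{cases}
 R^C[v]/\langle v^2-(-1)^kq_k,\ c_mv-e\rangle & \text{if } k\ge1,\\
 R^C/\langle c_m-e\rangle & \text{if } k=0.
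\end{cases} \]
For $m=n_1+\dots+n_r$, let $R^C_{n_1,\dots,n_r}$ and $R^D_{n_1,\dots,n_r}$ be
the algebras $\PF_{n_1,\dots,n_r}(g)$ formed over $R^C$ and $R^D$.
\end{definition}

The first algebra models isotropic flags in a symplectic bundle of rank $2n$ or
an orthogonal bundle of rank $2n+1$.  The second models an orthogonal bundle of
rank $2n$ with Euler class $e$.  The corresponding flag varieties have
dimensions
\[ d^C=2mk+\binom{m+1}2+\sum_{i<j}n_in_j,\qquad d^D=d^C-m. \]

Write $g(x)g^*(x)=p(x^2)$, where $p=\sum p_jx^{m-j}$.  If $k\ge1$, then
Proposition~\ref{prop:two}, applied to the factorization $f=pq$, gives a map
$A[z]\to R^C$ with $M_{ij}\mapsto q_ip_j$.  If $k=0$ there are no variables $z$
and no polynomials $Q$, and we put $M_{0j}=b_j$.  In both cases the following
polynomials vanish in $R^C$:
\begin{equation}\label{eq:C}
 c_j^2+2\sum_{t\ge1}(-1)^tc_{j-t}c_{j+t}-(-1)^jM_{0j}\qquad(1\le j\le m).
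\end{equation}
For $k\ge1$ we have $z_{kj}\mapsto q_kp_{j-1}$ and
$b_{i+m-1}-z_{im}\mapsto q_{i-1}p_m$, and also $p_m=(-1)^mc_m^2$.  So the
following polynomials vanish in $R^D$:
\begin{equation}\label{eq:D}
\begin{aligned}
 &v^2-(-1)^kz_{k1},\qquad c_mv-e,\\
 &c_mz_{kj}-(-1)^ke\,v\,M_{0,j-1} &&(1\le j\le m),\\
 &v\,z_{im}-b_{i+m-1}v+(-1)^me\,c_m\,M_{i-1,0} &&(1\le i\le k).
\end{aligned}
\end{equation}

Assign the degrees $\deg c_j=j$, $\deg v=k$, and $\deg z_{ij}=2(i+j-1)$.
Compare monomials first by degree, then by their parts in $v,c_1,\dots,c_m$ in
the graded reverse lexicographic ordering, and then by their parts in $z$ as in
Section~\ref{sec:A}.

\begin{proposition}\label{prop:iso}
With this ordering, the following are quadratic presentations over $A$.
\begin{enumerate}
\item For $R^C$: the variables $z,c$, with the polynomials $Q_{ii'jj'}$ and
\eqref{eq:C}.
\item For $R^D$ with $k\ge1$: the variables $z,c,v$, with the polynomials
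$Q_{ii'jj'}$, \eqref{eq:C}, and \eqref{eq:D}.
\item For $R^D$ with $k=0$: the variables $c_1,\dots,c_{m-1}$, with the
polynomials \eqref{eq:C} for $j<m$, in which $c_m$ is replaced by $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variables generate, since $z_{i1}\mapsto q_i$.  The $Q_{ii'jj'}$ keep their
lead terms.  In each of \eqref{eq:C} and \eqref{eq:D} the lead term is the one
written first: every other term has lower degree, or involves only $z$, or is a
product $c_{j-t}c_{j+t}$, which is smaller than $c_j^2$.

In case 1 a standard monomial is a square-free monomial in the $c_j$ times a
chain, so there are $2^m\binom nm$ of them.  In case 2 it is a square-free
monomial in $c_1,\dots,c_{m-1}$ times one of the following: a chain; $c_m$ times
a chain containing no $z_{kj}$; or $v$ times a chain containing no $z_{im}$.
The number is
\[ 2^{m-1}\left(\binom nm+\binom{n-1}m+\binom{n-1}{m-1}\right)=2^m\binom nm. \]
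In case 3 it is $2^{n-1}$.

By Lemma~\ref{lem:crit} we may take $A=\ZZ[b_1,\dots,b_n]$ in case 1, and
$A=\ZZ[b_1,\dots,b_{n-1},e]$ in the other cases.  The three algebras are then
the polynomial rings $\ZZ[c,q]$, $\ZZ[c,q_1,\dots,q_{k-1},v]$, and $\ZZ[c]$.
Embed them in $\ZZ[x_1,\dots,x_n]$ by
\[ g=\prod_{i\le m}(x+x_i),\qquad q=\prod_{i>m}(x-x_i^2),\qquad
   v=x_{m+1}\cdots x_n. \]
They become the invariants of $S_m\times W(C_k)$, of $S_m\times W(D_k)$, and of
$S_n$.  The ring $A$ becomes the invariants of the Weyl group $W(C_n)$ in case 1,
and of $W(D_n)$ otherwise.  The three indices equal the three counts above, so
Lemma~\ref{lem:crit} applies.
\end{proof}

\begin{theorem}\label{thm:iso}
For every ring $A$, the algebra $R^C_{n_1,\dots,n_r}$ has a quadratic
presentation with at most $d^C$ variables.  If $n\ge3$, then
$R^D_{n_1,\dots,n_r}$ has one with at most $d^D$ variables.  The \Gb{} consists
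of quadrics: those of Proposition~\ref{prop:iso}, and those of
Theorem~\ref{thm:A} for the polynomial $g$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:tower}.  The coefficients of $g$ are variables or scalars,
so the polynomials of Theorem~\ref{thm:A} remain quadrics.  That theorem
contributes $\sum_{i<j}n_in_j$ variables.  In its three cases,
Proposition~\ref{prop:iso} contributes
\[ mk+m\le 2mk+\tbinom{m+1}2,\qquad mk+m+1\le2mk+\tbinom m2,\qquad
   m-1\le\tbinom m2. \]
The middle inequality fails only for $m=k=1$, which is excluded.
\end{proof}

\section{Flag varieties of arbitrary type}\label{sec:GP}

From now on the ground field is algebraically closed.  Let $G$ be a connected
reductive group, with a maximal torus $T$, a Borel subgroup $B$, and a parabolic
subgroup $P$ satisfying $T\subseteq B\subseteq P$.  Let $\Phi$ be the root
system and $W$ the Weyl group, and let $\Phi_P$ and $W_P$ be those of the Levi
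subgroup of $P$.  First Chern classes define the characteristic map from the
symmetric algebra of the character group of $T$ to $A(G/B)$.  The \emph{torsion
index} $t(G)$ is the least positive integer whose product with the class of a
point lies in the image.  It is $1$ for $GL_n$ and $Sp_{2n}$, and a power of $2$
for the special orthogonal groups.

Fix a subring $\Lambda\subseteq\QQ$ in which $t(G)$ is invertible.  Let $S$ be
the symmetric algebra tensored with $\Lambda$, and write
$A(Y)_\Lambda=A(Y)\otimes\Lambda$.  We use the following results of Demazure
\cite{D1,D2} and Steinberg \cite{St}.

\begin{enumerate}
\item[(a)] $S$ has a finite homogeneous basis over $S^W$, and the characteristic
map induces an isomorphism $S/S^W_+S\cong A(G/B)_\Lambda$.
\item[(b)] The primes dividing $t(G)$ are the torsion primes of $G$.  They
include $2$ if $G$ has a factor of type $B_n$ with $n\ge3$ or $D_n$ with
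$n\ge4$.  They include the torsion primes of the simply connected cover of each
simple factor of $G$, and those of the reductive subgroup $G'\supseteq T$
defined by any closed root subsystem $\Phi'\subseteq\Phi$.
\end{enumerate}

For such a subsystem $\Phi'$, with Weyl group $W'$, put
\[ H(\Phi,\Phi')=S^{W'}/S^W_+S^{W'},\qquad \rho=[W:W'],\qquad
   \delta=\tfrac12(|\Phi|-|\Phi'|). \]
By Borel's theorem, $H(\Phi,\Phi')\otimes\QQ$ is the rational cohomology ring of
the corresponding compact homogeneous space, with degrees halved.  It has
dimension $\rho$ and top degree $\delta$.

\begin{lemma}\label{lem:H}
The ring $S^{W'}$ has a finite homogeneous basis over $S^W$, and
$H(\Phi,\Phi_P)\cong A(G/P)_\Lambda$.
\end{lemma}

\begin{proof}
By (b), statement (a) applies to $G'$.  So $S^{W'}$ is a direct summand of $S$
as a graded $S^{W'}$-module, and hence as a graded $S^W$-module.  It is
therefore projective over $S^W$, and free because $\Lambda$ is a principal ideal
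domain.  It follows also that $H(\Phi,\Phi_P)$ is a direct summand of
$A(G/B)_\Lambda$.  So is $A(G/P)_\Lambda$, which is spanned by a subset of the
Schubert basis.  Over $\QQ$ both summands become the $W_P$-invariants, so they
are equal.
\end{proof}

The table lists the pairs in which $\Phi$ is exceptional and $\Phi'$ is the root
system of the centralizer of an inner involution \cite[Chapter X]{He}.  The last
two columns are explained in the proof below.
\[
\begin{array}{ll|rr|l|r}
\Phi&\Phi'&\rho&\delta&\text{degrees of generators}&\text{variables}\\ \hline
G_2&A_1\times A_1&3&4&&2\\
F_4&B_4&3&8&&2\\
F_4&C_3\times A_1&12&14&&11\\
E_6&A_5\times A_1&36&20&2,3,4&20\\
E_6&D_5&27&16&1,4&14\\
E_7&D_6\times A_1&63&32&2,4,6&29\\
E_7&A_7&72&35&3,4,5,7&32\\
E_7&E_6&56&27&1,5,9&20\\
E_8&D_8&135&64&4,6,8,10&58\\
E_8&E_7\times A_1&120&56&2,6,10&46
\end{array}
\]

\begin{lemma}\label{lem:exc}
For each pair in the table, $H=H(\Phi,\Phi')$ has a homogeneous quadratic
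presentation over $\Lambda$ with at most $17\delta/8$ variables.  If
$\Lambda=\QQ$, or if $\Phi$ is $G_2$ or $F_4$, then $\delta$ variables suffice.
\end{lemma}

\begin{proof}
Take a homogeneous basis of $H_+$ as the variables, and compare monomials first
by their number of factors.  The multiplication table is then a quadratic
presentation with $\rho-1$ variables.  In every row $\rho-1\le17\delta/8$, and
in the first three rows $\rho-1\le\delta$.

Now let $\Lambda=\QQ$ and let $\Phi$ be of type $E$.  Then $H$ is generated by
one element in each of the listed degrees.  For $\Phi'=D_5$, $D_6\times A_1$,
and $D_8$, see \cite{JRT}.  For $\Phi'=E_6$, see \cite{Wa}; the relations there
have degrees $10,14,18$.  For $\Phi'=E_7\times A_1$, the ring $H(E_8,E_7)$ is
obtained from $H$ by adjoining a square root $u$ of an element of degree $2$,
and it is generated in degrees $1,6,10$ by \cite{Na}.  Hence
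$H/\langle u^2\rangle=H(E_8,E_7)/\langle u\rangle$ is generated in degrees
$6,10$.

In the two remaining rows we compute with the $W$-invariants
$\Pi_j=\sum_\omega\omega^j$, where $\omega$ runs over the weights of a minuscule
representation.  Let $p_j=\sum x_i^j$, where $p_1=0$, and work modulo products
of $W'$-invariants of positive degree.  For $A_5\times A_1$ we have
$S^{W'}=\QQ[y^2,p_2,\dots,p_6]$, and the weights are $x_a\pm y$ and $-x_a-x_b$
with $a<b$.  Thus $\Pi_2\ne0$, $\Pi_5\equiv12p_5$, and $\Pi_6\equiv-24p_6$,
which leaves generators of degrees $2,3,4$.  For $A_7$ we have
$S^{W'}=\QQ[p_2,\dots,p_8]$, and the weights are $\pm(x_a+x_b)$.  Thus
$\Pi_j\equiv(16-2^j)p_j$ for $j=2,6,8$.  This leaves generators of degrees
$3,4,5,7$, with relations in the remaining degrees $10,12,14,18$ of the basic
invariants of $E_7$.

Except for $\Phi'=A_7$ and $\Phi'=E_6$, the last column is now the bound given
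by Lemma~\ref{lem:squares}.  In these two rows we estimate $\sigma$ directly.
Write $y_j$ for the generator of degree $j$, and use the graded reverse
lexicographic ordering with the variables listed by decreasing degree.  Since
$H$ has finite dimension, each variable has a pure power that occurs in some
relation.

For $A_7$, the degrees of the relations force $y_5^2$ and $y_7^2$ to occur.
Each is the largest monomial of its degree, so neither is standard.  The
standard squares are therefore among the $y_3^{2a}y_4^{2b}$ with $6a+8b\le35$.
So $\sigma\le17$, and $15+17=32$ variables suffice.  For $E_6$ the same argument
excludes $y_5^2$ and $y_9^2$.  So $\sigma\le13$, and $7+13=20$ variables
suffice.  In every row the last column is at most $\delta$.
\end{proof}

Put $\kappa=1$ if $\Lambda=\QQ$ or if $G$ has no simple factor of type $E$, and
$\kappa=17/8$ otherwise.

\begin{proposition}\label{prop:GP}
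The ring $A(G/P)_\Lambda$ has a homogeneous quadratic presentation over
$\Lambda$ with at most $\kappa\dim G/P$ variables.
\end{proposition}

\begin{proof}
We use induction on $|\Phi|$.  The variety $G/P$ is a product over the simple
factors of $G$, and its intersection ring is the corresponding tensor product.
By (b), base change, and Lemma~\ref{lem:tower}, we may assume that $\Phi$ is
irreducible and $P\ne G$.

Suppose $\Phi$ is classical.  Regard $B_2$ as $C_2$ and $D_3$ as $A_3$, so that
$2$ is invertible in $\Lambda$ in the orthogonal cases.  We may then replace $G$
by a general linear, symplectic, or special orthogonal group, and $P$ by the
stabilizer of a flag, isotropic in the last two cases.  The rings $S^W$ and
$S^{W_P}$ are those of the universal cases in Sections~\ref{sec:A}
and~\ref{sec:iso}, tensored with $\Lambda$.  By Lemma~\ref{lem:H},
$A(G/P)_\Lambda$ is the algebra of Theorem~\ref{thm:A} or
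Theorem~\ref{thm:iso} with $A=\Lambda$, $f=x^n$, and $e=0$.

Suppose $\Phi$ is exceptional.  Choose a simple root $\alpha\notin\Phi_P$, and
let $\Phi'$ consist of the roots in which $\alpha$ has an even coefficient.
This is the root system of the centralizer of an inner involution, so
$(\Phi,\Phi')$ occurs in the table.  It contains $\Phi_P$.  The subgroup
$P'=P\cap G'$ is parabolic in $G'$, with the same Levi subgroup as $P$, and
\[ \dim G/P=\delta+\dim G'/P'. \]
Put $H=H(\Phi,\Phi')$.  By Lemma~\ref{lem:H}, applied to $G$ and to $G'$, the
ring
\[ A(G/P)_\Lambda=S^{W_P}\otimes_{S^{W'}}H \]
has a finite homogeneous basis over $H$, and its quotient by $H_+$ is
$H(\Phi',\Phi_P)=A(G'/P')_\Lambda$.  By induction and Lemma~\ref{lem:lift}, it
has a homogeneous quadratic presentation over $H$ with at most
$\kappa\dim G'/P'$ variables.  Lemmas~\ref{lem:exc} and~\ref{lem:tower} finish
the proof.
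\end{proof}

\section{Flag bundles and push-forward maps}

Let $X$ be a nonsingular irreducible quasi-projective variety, and let $E\to X$
be a principal $G$-bundle.  We do not assume that it is Zariski locally trivial.
Let $\pi:\FF=E/P\to X$ be the flag bundle, and put $d=\dim G/P$.

\begin{lemma}\label{lem:LH}
The ring $A(\FF)_\Lambda$ has a finite homogeneous basis over $A(X)_\Lambda$.
Restriction to a fiber identifies its quotient by the positive-degree part of
$A(X)_\Lambda$ with $A(G/P)_\Lambda$.
\end{lemma}

\begin{proof}
Put $Y=E/B$, with projection $\tau:Y\to X$.  Push-forward from $G/B$ to $G/P$ is
surjective, so by (a) every class in $A(G/P)_\Lambda$ is the push-forward of the
image of an element of $S$.  The same element defines a class on $Y$, which we
can push forward to $\FF$.  In this way we obtain homogeneous classes
$\xi_1,\dots,\xi_s\in A(\FF)_\Lambda$ that restrict to a basis on every fiber.
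We must show that
\[ \psi_X:A(X)_\Lambda^{\oplus s}\to A(\FF)_\Lambda,\qquad
   (a_i)\mapsto\sum\pi^*(a_i)\,\xi_i, \]
is an isomorphism.

The structure group of $\FF\times_XY\to Y$ reduces to $B$, so this bundle is
Zariski locally trivial.  Its fiber has a decomposition into affine cells.  For
such a bundle, homogeneous classes that restrict to a basis on the fibers form a
basis over the base, by the Leray--Hirsch theorem of Edidin and Graham
\cite[Proposition 1 and its proof]{EG2}.  So the analogous map $\psi_Y$ is an
isomorphism.  By (a) there is a class $\theta\in A(Y)_\Lambda$ with
$\tau_*\theta=1$.  Multiplying by $\theta$ and pushing forward gives left
inverses of the pull-backs along $Y\to X$ and $\FF\times_XY\to\FF$.  They commute
with $\psi$, by flat base change and the projection formula.  Thus $\psi_X$ is a
retract of $\psi_Y$, and it is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:main}
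Let $G$ be a connected reductive group, let $\pi:\FF=E/P\to X$ be a flag bundle
as above with fibers of dimension $d$, and let $\Lambda\subseteq\QQ$ be a subring
in which $t(G)$ is invertible.  Then $A(\FF)_\Lambda$ has a homogeneous quadratic
presentation over $A(X)_\Lambda$, with $N$ variables, such that:
\begin{enumerate}
\item $N\le d$ if $\Lambda=\QQ$ or if $G$ has no simple factor of type $E$, and
$N\le17d/8$ in all cases;
\item the monic \Gb{} has at most $N(N+1)/2$ elements;
\item exactly one standard monomial $\eta$ has degree $d$, and for every class
$\zeta$ the push-forward $\pi_*\zeta$ is the coefficient of $\eta$ in the normal
form of $\zeta$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:LH}, we may apply Lemma~\ref{lem:lift} to the presentation of
Proposition~\ref{prop:GP}.  This gives parts 1 and 2.

The standard monomials restrict to a homogeneous basis of $A(G/P)_\Lambda$.  So
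exactly one of them, $\eta$, has degree $d$, and it restricts to $u$ times the
class of a point for some unit $u\in\Lambda$.  Thus $\pi_*\eta=u$.  The others
have lower degree and push forward to $0$.  If $d=0$ then $u=1$.  Otherwise,
since $\eta$ is square-free, dividing one of its variables by $u$ makes
$\pi_*\eta=1$.  The elements of the \Gb{} become monic again after
multiplication by units.  Part 3 now follows from the projection formula.
\end{proof}

\begin{corollary}\label{cor:explicit}
For $GL_n$ and $Sp_{2n}$ with $\Lambda=\ZZ$, and for $SO_{2n+1}$ and $SO_{2n}$
\textup{(}$n\ge3$ in the last case\textup{)} with $\Lambda=\ZZ[1/2]$ in
characteristic other than $2$, the presentation in Theorem~\ref{thm:main} can be
taken to be that of Theorem~\ref{thm:A} or Theorem~\ref{thm:iso}, with one
variable multiplied by a unit.
\end{corollary}

\begin{proof}
The proof of part 3 applies to any homogeneous quadratic presentation, so we
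need only identify the algebras.  For $GL_n$ and $Sp_{2n}$ this is done in
\cite{Gr} and \cite[Theorem 7.2]{GSS}.

Let $\EE$ be an orthogonal bundle and $\UU$ the largest tautological isotropic
subbundle.  Odd Chern classes of self-dual bundles vanish over $\Lambda$.  So
the Chern polynomials of $\EE$ and $\UU^\perp/\UU$ have the form $f(x^2)$ and
$q(x^2)$, each multiplied by $x$ when the rank is odd.  Let $g$ be the Chern
polynomial of $\UU$.  In even rank let $e$ and $v$ be the Euler classes of $\EE$
and $\UU^\perp/\UU$ constructed in \cite{EG1}.  For suitable signs they pull
back to $x_1\cdots x_n$ and $x_{m+1}\cdots x_n$ on $E/B$.  The defining
relations hold on $E/B$.  Pull-back to $E/B$ is injective, because $1$ is a
push-forward from $E/B$, as in the proof of Lemma~\ref{lem:LH}.  We obtain a map
from the algebra of Theorem~\ref{thm:iso} to $A(\FF)_\Lambda$.  It is an
isomorphism modulo the positive-degree part of $A(X)_\Lambda$, by the proof of
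Proposition~\ref{prop:GP}.  Both sides are graded and free, so it is an
isomorphism.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypothesis on $\Lambda$ is necessary.  By a theorem of Grothendieck
\cite[Theorem 1.1]{To}, there is a principal $G$-bundle $E\to X$ such that every
zero-cycle on the generic fiber of $E/B$ has degree divisible by $t(G)$.  For
this bundle and $P=B$, the equation $\pi_*\eta=1$ forces $t(G)$ to be invertible
in $\Lambda$.
\end{remark}

\begin{remark}
We do not determine the least possible $N$.  Because standard monomials are
square-free, it is at least $\log_2[W:W_P]$.  We also leave open whether $17/8$
can be replaced by $1$, and whether an orthogonal Grassmannian over a point has
a quadratic presentation over $\ZZ$ with polynomially many variables.
\end{remark}

\section{Examples}

\begin{example}[Grassmann bundles]
Let $g$ and $q$ be the Chern polynomials of the tautological subbundle and
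quotient bundle.  By \cite[I.3, Example 9]{Mac}, the class $(-1)^{j-1}z_{ij}$
restricts on a fiber to the Schubert class of the hook $(i,1^{j-1})$.  Put
\[ \eta=\prod_{0\le s<\min(m,k)}(-1)^{m-s-1}z_{k-s,\,m-s}. \]
Up to sign this is the chain of degree $mk$, so $\pi_*\eta=\pm1$.  An
intersection number of Schubert classes is nonnegative, so $\pi_*\eta=1$.  For a
flag bundle one takes the product of these classes over the blocks.
\end{example}

\begin{example}[Four lines in space]
For $m=k=2$ and $f=x^4$ we have
\[ M=\begin{pmatrix}1&-z_{11}&-z_{12}\\ z_{11}&z_{12}-z_{21}&-z_{22}\\
     z_{21}&z_{22}&0\end{pmatrix}, \]
and the nine quadrics give the rules
\begin{gather*}
 z_{11}^2\mapsto z_{21}-z_{12},\qquad z_{11}z_{21}\mapsto-z_{22},\qquad
 z_{11}z_{12}\mapsto z_{22},\\
 z_{21}^2,\ z_{12}^2\mapsto-z_{11}z_{22},\qquad
 z_{12}z_{21},\ z_{21}z_{22},\ z_{12}z_{22},\ z_{22}^2\mapsto0.
\end{gather*}
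Here $\eta=-z_{11}z_{22}$, and $z_{11}^4\mapsto(z_{21}-z_{12})^2\mapsto2\eta$.
This recovers the two lines that meet four general lines.
\end{example}

\begin{example}[Sizes]
For small Grassmannians the basis of \cite{GSS} can be the shorter one.  When
$(m,k)=(4,6)$ it has $120$ elements, against $210$ quadrics here.  When
$m=k=10$ it has $167960$ elements of degree $11$, against $3025$ quadrics.  When
$m=k=20$ it has more than $10^{11}$ elements of degree $21$, against $44100$
quadrics.
\end{example}

\begin{thebibliography}{99}

\bibitem{AC} E.~Akyildiz and J.~B. Carrell, Cohomology of projective varieties
with regular $SL_2$ actions, \emph{Manuscripta Math.} 58 (1987), 473--486.

\bibitem{BO} B.~Braun and M.~Olsen, Euler--Mahonian statistics and descent bases
for semigroup algebras, arXiv:1606.03007.

\bibitem{D1} M.~Demazure, Invariants sym\'etriques entiers des groupes de Weyl
et torsion, \emph{Invent. Math.} 21 (1973), 287--301.

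\bibitem{D2} M.~Demazure, D\'esingularisation des vari\'et\'es de Schubert
g\'en\'eralis\'ees, \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 7 (1974), 53--88.

\bibitem{EG1} D.~Edidin and W.~Graham, Characteristic classes and quadric
bundles, \emph{Duke Math. J.} 78 (1995), 277--299.

\bibitem{EG2} D.~Edidin and W.~Graham, Characteristic classes in the Chow ring,
\emph{J. Algebraic Geom.} 6 (1997), 431--443; arXiv:alg-geom/9412008.

\bibitem{GS} A.~M. Garsia and D.~Stanton, Group actions on Stanley--Reisner
rings and invariants of permutation groups, \emph{Adv. Math.} 51 (1984),
107--201.

\bibitem{GSS} D.~R. Grayson, A.~Seceleanu, and M.~E. Stillman, Computations in
intersection rings of flag bundles, arXiv:1205.4190.

\bibitem{Gr} A.~Grothendieck, Sur quelques propri\'et\'es fondamentales en
th\'eorie des intersections, \emph{S\'eminaire C.~Chevalley}, 1958, expos\'e 4.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric
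spaces}, Academic Press, 1978.

\bibitem{JRT} J.~Jones, D.~Rumynin, and A.~R. Thomas, The classical topological
invariants of homogeneous spaces, \emph{Doc. Math.} (2026), DOI
10.4171/DM/1085.

\bibitem{Mac} I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials},
second edition, Oxford University Press, 1995.

\bibitem{Na} M.~Nakagawa, The integral cohomology ring of $E_8/T^1\cdot E_7$,
arXiv:0911.4793.

\bibitem{PPR} Z.~Z. Petrovi\'c, B.~I. Prvulovi\'c, and M.~Radovanovi\'c,
Gr\"obner bases for (all) Grassmann manifolds, arXiv:1305.0420.

\bibitem{Pr} B.~I. Prvulovi\'c, Gr\"obner bases for complex Grassmann manifolds,
\emph{Publ. Inst. Math. (N.S.)} 90(104) (2011), 23--46.

\bibitem{St} R.~Steinberg, Torsion in reductive groups, \emph{Adv. Math.} 15
(1975), 63--92.

\bibitem{Sz} B.~Szendr\H{o}i, The projective coinvariant algebra, Young
invariants and bigraded coordinate rings of Segre embeddings, arXiv:2602.15017.

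\bibitem{To} B.~Totaro, The torsion index of the spin groups, \emph{Duke Math.
J.} 129 (2005), 249--290.

\bibitem{Wa} T.~Watanabe, The integral cohomology ring of the symmetric space
EVII, \emph{J. Math. Kyoto Univ.} 15 (1975), 363--385.

\end{thebibliography}

\end{document}
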